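# THE STATISTICAL EQUILIBRIA OF ZEITLIN'S TRUNCATION OF THE EULER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeitlin's truncation replaces the vorticity of an ideal fluid on the two-dimensional torus by an $N\times N$ Hermitian matrix. It conserves the energy and the whole spectrum. We prove that its microcanonical measures concentrate, as $N\to\infty$, on steady Euler flows that minimize a convex functional built from the spherical integral. These flows are not the equilibria of the Miller–Robert–Sommeria theory. The two families are disjoint at every energy strictly between zero and the maximum when the vorticity takes finitely many values, and at small energy for every bounded vorticity distribution. At small energy both condense on the lowest modes, but one can be a dipole while the other is a parallel flow.

## 0 Introduction

The two-dimensional Euler equation conserves the energy and the Casimirs, that is, the distribution of the vorticity. From these data the theory of Miller, Robert and Sommeria (MRS) predicts a large scale flow by maximizing a mixing entropy, see [Mil90], [RS91]. Its rigorous derivations [MR94], [BET00], [Rob00] do not start from an invariant measure of a dynamics that conserves the Casimirs. Galerkin truncations preserve volume, but they keep only the energy and the enstrophy, and lead to Kraichnan's theory, see [Kra75], [BC10]. Zeitlin's truncation [Zei91] preserves volume, keeps the energy and a full family of Casimirs, and approximates smooth solutions on bounded time intervals [Gal02]. It is therefore the natural test of the theory: where do its microcanonical measures concentrate, and is the answer that of MRS? Its long time statistics have been explored numerically in [AM03], [MV20]. The closest rigorous work we know, [FPV22], treats the limit of the Gaussian enstrophy measure on the sphere, without fixing the Casimirs or the energy.

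In this article we answer the first question, and show that the answer to the second is negative.

Here is a more precise account, with definitions deferred to Section 1. Let $\nu$ be a compactly supported law with mean $0$, variance $1$ and moments $m_n$. Let $P_N$ be the unitarily invariant law on Hermitian matrices $W$ with a given spectrum, whose distribution tends to $\nu$. Each $W$ encodes a vorticity field $\omega_W$ of energy $H(\omega_W)$. The microcanonical measures are

$$P_N^E=P_N[\ \cdot\mid E\le H(\omega_W)\le E+\delta_N],\qquad \delta_N\to0,\quad N^{-2}\log\delta_N\to0. \tag{0.1}$$

Here $0<E<E_{\max}$, where $E_{\max}$ is the supremum of the energy over vorticities with distribution $\nu$. Let $J$ be the Legendre transform of the limit of the spherical integral, see (1.9), and let $\mathcal E(E)$ be the set of its minimizers at energy $E$. Theorem 3.2 states that for every $r>0$ there is $c>0$ such that, for large $N$,

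$$P_N^E\big[\operatorname{dist}(\omega_W,\mathcal E(E))\ge r\big]\le e^{-cN^2}. \tag{0.2}$$

The elements of $\mathcal E(E)$ are steady Euler flows (Theorem 3.1). Write $\widetilde{\mathcal E}(E)$ for the set of MRS equilibria with the same $\nu$ and $E$. Theorem 5.1 states that

$$\mathcal E(E)\cap\widetilde{\mathcal E}(E)=\emptyset \tag{0.3}$$

for all $E$ if $\nu$ is finitely supported or uniform, and for all small $E$ whatever $\nu$ is.

The difference shows on the largest scale. For small $E$, all but a fraction $O(E)$ of the energy lies in the lowest modes (Theorem 4.1). On the square torus the condensate is a dipole or a parallel flow, according to whether the following number is positive or negative:

$$22m_3^2+9m_4-18\quad\text{(Zeitlin)},\qquad 11m_3^2+3m_4-9\quad\text{(MRS)}. \tag{0.4}$$

Take for instance two opposite vorticity levels on equal areas, covering together a fraction $p\in(\frac13,\frac12)$ of the torus, with zero vorticity elsewhere. Then $m_3=0$ and $m_4=1/p$. Zeitlin's model selects a dipole, and MRS a parallel flow.

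Our starting point is an idea of Sznitman and Widmayer [SW26]. They represent a Gaussian measure conditioned on energy and enstrophy by the uniform measure on a polytope. By swapping two coordinates they show that the barycenter is monotone, and from this they deduce condensation. Conditioning the Gaussian measure on *all* the Casimirs gives $P_N$, and the relevant polytope is then that of Gelfand and Tsetlin. Its convexity gives the large deviation lower bound. Swapping gives the monotone relation between vorticity and stream function. It also gives the monotonicity of a barycenter, on which the proof of (0.3) for finitely supported $\nu$ depends.

Several other ideas are borrowed. Large deviations for the diagonal of a randomly rotated matrix were obtained in [BGH22], and Theorem 2.2 is a version adapted to vorticity fields. Log-concavity of such laws goes back to [Oko96], and the rearrangement argument of Section 3 to [Bur87]. The MRS half of Theorem 4.1 is a rigorous form of the competition between dipoles and parallel flows studied in [YMC03], [BS09].

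Our results concern invariant measures. We make no claim about ergodicity, or about the long time behavior of the Euler equation itself. We also leave open whether (0.3) holds for every pair $(\nu,E)$.

Section 1 contains the set-up, and Section 2 the large deviation principle. Section 3 proves (0.2), Section 4 treats condensation, and Section 5 proves (0.3). Appendices A and B describe the limit of the spherical integral for large and for small arguments.

## 1 The set-up

This section fixes the notation, quotes three facts about the unitary group, and defines the two families of equilibria.

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^2$, with normalized measure $dx$ and scalar product $\langle\cdot,\cdot\rangle$. We fix $b\ge1$, which encodes the aspect ratio, and set $-\Delta e^{ik\cdot x}=(k_1^2+bk_2^2)e^{ik\cdot x}$. The square torus is $b=1$. For $\omega$ in the space $L^2_0$ of real functions of mean zero, write

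$$\psi=(-\Delta)^{-1}\omega,\qquad \|\omega\|_{-1}^2=\langle\psi,\omega\rangle=2H(\omega). \tag{1.1}$$

Note that $\psi$ is continuous and $\|\psi\|_\infty\le C\|\omega\|_2$. We give $B=\{\omega\in L^2_0:\|\omega\|_2\le2\}$ the distance $\|\cdot\|_{-1}$. It is compact, and its topology is the weak topology of $L^2$.

Let $N$ be odd, $\tau=N^{-1}\operatorname{tr}$, and $\|A\|_\tau^2=\tau(A^*A)$. The clock and shift matrices yield unitary $N\times N$ matrices $T_k$, $k\in\mathbb Z^2$, periodic modulo $N$, such that

$$T_k^*=T_{-k},\qquad T_kT_l=e^{2\pi i(k_1l_2-k_2l_1)/N}\,T_{k+l},\qquad \tau(T_k)=1\{k\in N\mathbb Z^2\}. \tag{1.2}$$

For a real trigonometric polynomial $f$ and a traceless Hermitian matrix $W$, set

$$Q_Nf=\sum_k\hat f_kT_k,\qquad \omega_W=\sum_{|k_1|,|k_2|<N/2}\tau(T_k^*W)\,e^{ik\cdot x}. \tag{1.3}$$

Then $\|\omega_W\|_2=\|W\|_\tau$, and $\langle f,\omega_W\rangle=\tau(WQ_Nf)$ for large $N$. By (1.2),

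$$\sup_N\|Q_Nf\|<\infty,\qquad \tau(Q_Nf_1\cdots Q_Nf_p)\to\int f_1\cdots f_p\,dx. \tag{1.4}$$

In particular, the spectral distribution of $Q_Nf$ tends to the law of $f$. Zeitlin's equation is

$$\dot W=\frac{iN}{4\pi}\,[Q_N\psi_W,W]. \tag{1.5}$$

It is a Hamiltonian flow on each orbit $\{UDU^*\}$. It preserves $H(\omega_W)$ and the unitarily invariant probability on the orbit.

We fix a law $\nu$ on $[-M,M]$ with mean $0$ and variance $1$. We also fix traceless real diagonal matrices $D_N$, with $\|D_N\|\le M$, whose spectral distributions tend to $\nu$. Then $P_N$ is the law of $W=UD_NU^*$ for a Haar distributed $U$, and the measures (0.1) are invariant under (1.5). Let $R_\nu$ be the set of functions on $\mathbb T$ with law $\nu$, and put

$$E_{\max}=\sup_{\omega\in R_\nu}H(\omega),\qquad \sigma(f)=\sup_{\omega\in R_\nu}\langle f,\omega\rangle. \tag{1.6}$$

Unless otherwise indicated, constants depend only on $\nu,M,b$. We use the following results.

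**(F1)** [GZ02]. Let $A_N,D'_N$ be Hermitian, uniformly bounded in norm, with spectral distributions tending to $\rho$ and $\nu$. Then

$$N^{-2}\log\int e^{N\operatorname{tr}(A_NUD'_NU^*)}\,dU\longrightarrow I(\rho,\nu), \tag{1.7}$$

where the limit depends only on $\rho$ and $\nu$.

**(F2)** [Bar01]. Suppose $D_N$ has simple spectrum. Then the eigenvalues of the upper left minors of $W$ form a uniform point of the Gelfand–Tsetlin polytope, which is convex and has dimension $N(N-1)/2$. The diagonal of $W$ is an affine function of this point, since its entries are differences of traces of minors.

**(F3)** [AGZ10, Section 4.4]. If $\varphi$ is $L$-Lipschitz on $SU(N)$ for the Hilbert–Schmidt metric, then under Haar measure

$$\log\mathbb E\,e^{\varphi-\mathbb E\varphi}\le CL^2/N,\qquad \operatorname{Var}\varphi\le(C/N)\,\mathbb E|\nabla\varphi|^2. \tag{1.8}$$

For bounded $f$, and for $\omega\in L^2_0$, we define

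$$\Lambda(f)=I(\text{law of }f,\nu),\qquad J(\omega)=\sup_f\{\langle f,\omega\rangle-\Lambda(f)\}. \tag{1.9}$$

Given $f$ and $g$, apply (F1) to diagonal matrices whose joint empirical distribution tends to the law of $(f,g)$. The inequalities of Hölder, Cauchy–Schwarz and Jensen, together with (1.8), show that $\Lambda$ is convex, $1$-Lipschitz in $L^2$, and unchanged by adding constants, and that

$$0\le\Lambda(f)\le\min(C\|f\|_2^2,\ M\|f\|_1).$$

We extend $\Lambda$ to $L^2$ by continuity.

In the MRS theory, $\widetilde J(\omega)$ is the least relative entropy, with respect to $dx\otimes\nu$, of a coupling $\pi(dx,ds)$ of $dx$ and $\nu$ whose conditional mean given $x$ is $\omega(x)$. This functional is convex and lower semicontinuous. Its Legendre transform is

$$\widetilde\Lambda(f)=\max_\pi\Big\{\int f(x)s\,d\pi-\operatorname{Ent}(\pi\mid dx\otimes\nu)\Big\}. \tag{1.10}$$

Dropping the constraint on the second marginal gives $\widetilde\Lambda(f)\le M^2\|f\|_2^2/2$, by Hoeffding's lemma.

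Thus both $J$ and $\widetilde J$ are convex and lower semicontinuous, vanish at $0$, are bounded below by $c\|\omega\|_2^2$, and are infinite unless $\omega\in B$ and $|\omega|\le M$. In addition,

$$R_\nu\text{ lies in the closure of }\{J<\infty\},\text{ and in that of }\{\widetilde J<\infty\}. \tag{1.11}$$

For $J$ this is part of Theorem 2.2. For $\widetilde J$, take the coupling $(x,\omega(x))$ and replace it, on each cell of a fine product grid, by the multiple of $dx\otimes\nu$ of the same mass.

Let $\mathcal E(E)$ and $\widetilde{\mathcal E}(E)$ be the sets of minimizers of $J$ and $\widetilde J$ on $\{H=E\}$. Subdifferentials are taken in $L^2_0$, so that $\omega\in\partial\Lambda(f)$ means $J(\omega)+\Lambda(f)=\langle f,\omega\rangle$.

**Lemma 1.1.** *The following holds in both theories, for $0<E<E_{\max}$. The set $\mathcal E(E)$ is non-empty and compact, and $J$ is finite on it. For $\omega\in\mathcal E(E)$,*

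$$H(\omega')>E\quad\text{implies}\quad J(\omega')>J(\omega). \tag{1.12}$$

*If moreover $2E<\sigma(\psi)$, then $\inf_{H>E}J=J(\omega)$, and $\omega\in\partial\Lambda(\beta\psi)$ for some $\beta>0$.*

*Proof.* We have $J(t\omega')\le tJ(\omega')$ for $0\le t\le1$, and $J>0$ away from $0$. Together with (1.11) and the compactness of $B$, this gives the first assertions and (1.12).

By Cauchy–Schwarz, $\langle\psi,\omega'\rangle\ge2E$ implies $H(\omega')\ge E$, with strict inequality if $\langle\psi,\omega'\rangle>2E$. So the convex function $h(r)=\inf\{J(\omega'):\langle\psi,\omega'\rangle\ge r\}$ equals $J(\omega)$ at $r=2E$. If $2E<\sigma(\psi)$, then $h$ is finite near $2E$ by (1.11), hence continuous there. This gives the claim on the infimum. For $\beta\in\partial h(2E)$, the point $\omega$ minimizes $J-\beta\langle\psi,\cdot\rangle$. Comparison with $\omega'=0$ shows that $\beta>0$. $\square$

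## 2 The polytope and the large deviations

We show in this section that $\omega_W$ is, up to a small error, an affine image of a uniform point in a polytope. The large deviation principle then follows from the Brunn–Minkowski inequality.

**Lemma 2.1.** *Let $r>0$. For large $N$ there are a unitary matrix $V_N$ and a linear map $L_N:\mathbb R^N\to L^2_0$ such that*

$$\|\omega_W-L_N(\operatorname{diag}(V_N^*WV_N))\|_{-1}\le r \tag{2.1}$$

*for all traceless Hermitian $W$ with $\|W\|_\tau\le2$.*

*Proof.* Let $f_1,\dots,f_p$ be a real orthonormal basis of the non-constant modes with eigenvalue at most $16/r^2$. The other modes contribute at most $r/2$ to the norm.

Let $\eta>0$. Cut $\mathbb T$ into small squares $S_j$, and put $g_0=\sum_j j1_{S_j}$. There are bounded Lipschitz functions $\chi_a$ with $\|f_a-\chi_a(g_0)\|_2<\eta$ for all $a$. The same inequalities hold for a trigonometric polynomial $g$ close enough to $g_0$ in $L^2$. By (1.4) and the Weierstrass theorem,

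$$\|Q_Nf_a-\chi_a(Q_Ng)\|_\tau\to\|f_a-\chi_a(g)\|_2<\eta .$$

So for large $N$, the coefficient $\langle f_a,\omega_W\rangle$ is within $2\eta$ of $\tau(W\chi_a(Q_Ng))$. The latter is a linear function of the diagonal of $W$ in an eigenbasis of $Q_Ng$. It remains to take $\eta$ small. $\square$

**Theorem 2.2.** *Under $P_N$, the field $\omega_W$ satisfies a large deviation principle on $B$ with speed $N^2$ and rate function $J$. The function $e^{-2J}$ is concave on $\{J<\infty\}$, and*

$$J(t\omega)\le-\tfrac12\log(1-t),\qquad \omega\in R_\nu,\ 0\le t<1. \tag{2.2}$$

*Proof.* Changing $D_N$ by $1/N$ in norm changes $\omega_W$ by at most $1/N$. We can therefore assume that the spectrum is simple. Let $d=N(N-1)/2$ and $p_N(\omega,r)=P_N[\|\omega_W-\omega\|_{-1}\le r]$.

Suppose that the balls of radius $r$ around $\omega_0$ and $\omega_1$ each contain some $\omega_W$ with $W$ on the orbit. The matrix $V_N^*WV_N$ has law $P_N$. By (F2), the conditions $\|L_N(\operatorname{diag}(V_N^*WV_N))-\omega_i\|_{-1}\le2r$, $i=0,1$, define two non-empty convex subsets of the polytope. The Brunn–Minkowski inequality and (2.1) give, for large $N$,

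$$p_N((1-t)\omega_0+t\omega_1,3r)^{1/d}\ge(1-t)\,p_N(\omega_0,r)^{1/d}+t\,p_N(\omega_1,r)^{1/d}. \tag{2.3}$$

Since $B$ is compact, every subsequence has a further subsequence along which a large deviation principle holds, see [DZ98, Lemma 4.1.23]. Call its rate function $J'$. By (2.3), $e^{-2J'}$ is concave on $\{J'<\infty\}$, so $J'$ is convex. Varadhan's lemma, (1.4) and (F1) give

$$\sup_\omega\{\langle f,\omega\rangle-J'(\omega)\}=\Lambda(f)$$

for trigonometric polynomials $f$, and by continuity for all $f\in L^2$. Convex duality yields $J'=J$. This proves the first two claims.

Now let $\omega\in R_\nu$, and let $g$ be a trigonometric polynomial of mean zero. Replace the eigenvalues of $Q_Ng$ by those of $D_N$, in the same order. This gives points $W_N$ of the orbit with

$$\limsup_N\|W_N-Q_Ng\|_\tau\le\|g-\omega\|_2,$$

because the left side is the quadratic Wasserstein distance between $\nu$ and the law of $g$. Since $g$ can be taken close to $\omega$, (2.3) applies with $\omega_0=0$ and $\omega_1=\omega$. Moreover $p_N(0,r)\to1$, as $J>0$ away from $0$. Hence $p_N(t\omega,3r)\ge(1-t)^d/2$ for large $N$, and (2.2) follows. $\square$

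## 3 Monotonicity and the limit of the microcanonical measures

We first describe the minimizers of $J$, and then prove that the measures (0.1) concentrate on them. Throughout, $0<E<E_{\max}$.

**Theorem 3.1.** *Let $\omega\in\mathcal E(E)$. Then $2E<\sigma(\psi)$, and*

$$\partial\Lambda(\beta\psi)=\{\omega\}\quad\text{for some }\beta>0. \tag{3.1}$$

*Moreover, $\omega=F(\psi)$ for a bounded non-decreasing function $F$. In particular, $\omega$ is a steady weak solution of the Euler equation.*

*Proof.* The inequality $2E<\sigma(\psi)$ follows from Proposition A.1. Lemma 1.1 then gives $\omega\in\partial\Lambda(\beta\psi)$.

We have $H(\omega')=E+\langle\psi,\omega'-\omega\rangle+H(\omega'-\omega)$. So (1.12) shows that

$$J(\omega')\le J(\omega)\ \text{ and }\ \langle\psi,\omega'-\omega\rangle\ge0\quad\text{imply}\quad\omega'=\omega. \tag{3.2}$$

If $\omega'\in\partial\Lambda(\beta\psi)$, then $J=\beta\langle\psi,\cdot\rangle-\Lambda(\beta\psi)$ on the segment $[\omega,\omega']$. Since $e^{-2J}$ is concave, this affine function is constant. By (3.2), $\omega'=\omega$. This proves (3.1).

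Fix $s\in\mathbb R$, and suppose that $\{\omega>s\}$ is not, up to a null set, of the form $\{\psi>\theta\}$ or $\{\psi\ge\theta\}$. Then there are sets $S\subset\{\omega>s\}$ and $S'\subset\{\omega\le s\}$, of equal positive measure, with $\psi(x)\le\psi(x')$ for all $x\in S$, $x'\in S'$. Let $T$ be a measure preserving involution that swaps $S$ and $S'$ and fixes the rest. Put $\omega'=\omega\circ T$, which differs from $\omega$. Since $\Lambda(f)$ depends only on the law of $f$, we have $J(\omega')=J(\omega)$. Also

$$\langle\psi,\omega'-\omega\rangle=\int_S(\psi\circ T-\psi)(\omega-\omega\circ T)\,dx\ge0 .$$

This contradicts (3.2). Hence $\omega=F(\psi)$ with $F$ non-decreasing, and $F$ can be taken bounded since $|\omega|\le M$. If $\Phi$ is a primitive of $F$, then $\omega\nabla^\perp\psi=\nabla^\perp\Phi(\psi)$ is divergence free. This is the steady Euler equation. $\square$

**Theorem 3.2.** *For large $N$ the conditioning event in (0.1) has positive probability, and (0.2) holds.*

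*Proof.* Let $j$ be the value of $J$ on $\mathcal E(E)$, and let $\Sigma_N$ be the conditioning event. The function $U\mapsto H(\omega_W)$ is $C/\sqrt N$-Lipschitz. Apply the variance bound in (1.8) to $\varphi=\min(1,(H-E)_+/\delta_N)$. This gives

$$P_N[H\le E]\;P_N[H\ge E+\delta_N]\le\operatorname{Var}\varphi\le\frac{C}{N^2\delta_N^2}\,P_N[\Sigma_N].$$

The first factor on the left tends to $1$. By Theorem 3.1 and Lemma 1.1, $\inf_{H>E}J=j$. So by Theorem 2.2 the second factor is at least $e^{-N^2(j+o(1))}$. Therefore $P_N[\Sigma_N]\ge e^{-N^2(j+o(1))}$.

On the compact set $\{H\ge E,\ \operatorname{dist}(\cdot,\mathcal E(E))\ge r\}$, the minimum of $J$ exceeds $j$, by (1.12). The large deviation upper bound completes the proof. $\square$

**Remark 3.3.** Solutions of (1.5) on the orbit satisfy $\|\dot W\|_\tau\le CN$. Apply (0.2) at the times of a grid, using the invariance of $P^E_N$. It follows that, with probability tending to $1$, the solution stays within $2r$ of $\mathcal E(E)$ up to time $e^{cN^2/2}$. $\square$

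## 4 Condensation at low energy

This section treats the two theories together. They differ through the constants

$$(\gamma_2,\gamma_3)=(m_3,\ m_4-2)\ \ \text{for }\mathcal E(E),\qquad(\gamma_2,\gamma_3)=\Big(\frac{m_3}2,\ \frac{m_4-3}6\Big)\ \ \text{for }\widetilde{\mathcal E}(E). \tag{4.1}$$

Let $\Pi$ be the projection on the eigenspace of $-\Delta$ for the eigenvalue $1$.

**Theorem 4.1.** *In either theory, for small $E$, every equilibrium $\omega$ satisfies*

$$H(\omega-\Pi\omega)\le CE^2. \tag{4.2}$$

*If $b>1$, then up to a translation*

$$\omega=2\sqrt E\cos x_1+\tfrac83\gamma_2E\cos2x_1+O(E^{3/2}). \tag{4.3}$$

*If $b=1$, then up to a translation and an exchange of the coordinates*

$$\omega=\begin{cases}\sqrt{2E}\,(\cos x_1+\cos x_2)+O(E^{3/4})&\text{if }22\gamma_2^2+9\gamma_3>0,\\ 2\sqrt E\cos x_1+O(E^{3/4})&\text{if }22\gamma_2^2+9\gamma_3<0.\end{cases} \tag{4.4}$$

*The errors are measured in $L^2$.*

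Inserting (4.1) in (4.4) gives the criteria (0.4).

*Proof.* Write $\varepsilon=\sqrt E$ and $\mu_n(f)=\int f^n\,dx$. By Proposition B.1, if $f\in L^2_0$ is uniformly small, then $\partial\Lambda(f)$ is a single point $\Gamma(f)$, and

$$\Gamma(f)=f+\gamma_2(f^2-\mu_2)+O(\|f\|_\infty^3)\quad\text{uniformly on }\mathbb T, \tag{4.5}$$

$$\Lambda(f)=\tfrac12\mu_2+\tfrac13\gamma_2\mu_3+\tfrac14\gamma_3\mu_4+\gamma'\mu_2^2+O(\|f\|_\infty^5), \tag{4.6}$$

for some constant $\gamma'$. In particular, $J(\Gamma(f))=\langle f,\Gamma(f)\rangle-\Lambda(f)=\frac12\mu_2+O(\|f\|_\infty^3)$.

*The multiplier.* Testing with $\Gamma(t\cos x_1)$ gives $J(\omega)\le E+O(\varepsilon^3)$. Hence $\|\omega\|_2$ and $\|\psi\|_\infty$ are $O(\varepsilon)$. Since $2E\le\|\psi\|_2\|\omega\|_2$, we also have $\|\psi\|_2\ge c\varepsilon$.

The function $\beta\mapsto\langle\psi,\Gamma(\beta\psi)\rangle$ is the derivative of a convex function, so it is continuous. By (4.5) it takes the value $2E$ at some $\beta\in(0,C]$. Put $f=\beta\psi$. Then $H(\Gamma(f))\ge E$, so by (1.12)

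$$J(\omega)\le J(\Gamma(f))=2\beta E-\Lambda(f)=\langle f,\omega\rangle-\Lambda(f).$$

Thus $\omega=\Gamma(f)$. We deduce that $2\beta E=\langle f,\omega\rangle=2J(\omega)+O(\varepsilon^3)\le2E+O(\varepsilon^3)$. In the other direction, $\beta\|\psi\|_2^2=2E+O(\varepsilon^3)$ and $\|\psi\|_2^2\le2E$. Therefore

$$\omega=\Gamma(\beta\psi),\qquad\beta=1+O(\varepsilon). \tag{4.7}$$

*The higher modes.* Write $f=f_1+f_2$ with $f_1=\Pi f$. Let $G$ equal $(-\Delta-1)^{-1}$ on the modes with eigenvalue above $1$, and $0$ on the others. Project the equation $-\Delta f=\beta\Gamma(f)$ on these modes, and recall that $H^2\subset L^\infty$. We find first that $f_2=O(\varepsilon^2)$ in $H^2$, and then that

$$f_2=\gamma_2G(f_1^2)+O(\varepsilon^3)\quad\text{in }H^2. \tag{4.8}$$

Since $\omega=-\Delta f/\beta$, this proves (4.2) and (4.3).

*The square torus.* Write $\|\nabla f\|^2=\langle f,-\Delta f\rangle$. Consider any $f=f_1+f_2$ of size $\varepsilon$ that satisfies (4.8), with $f_1=A_1\cos(x_1-\theta_1)+A_2\cos(x_2-\theta_2)$ and $A_i\ge0$. We have $\int f_1^3=0$ and $\mu_2=\|\nabla f\|^2-\langle f_2,(-\Delta-1)f_2\rangle$. So (4.6) becomes

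$$\Lambda(f)=\tfrac12\|\nabla f\|^2+\gamma'\|\nabla f\|^4+\tfrac12\gamma_2^2\langle f_1^2,Gf_1^2\rangle+\tfrac14\gamma_3\int f_1^4+O(\varepsilon^5).$$

With $S=A_1^2+A_2^2=2\|\nabla f\|^2+O(\varepsilon^4)$, one computes

$$\langle f_1^2,Gf_1^2\rangle=\tfrac1{24}S^2+\tfrac{11}{12}A_1^2A_2^2,\qquad\int f_1^4=\tfrac38S^2+\tfrac34A_1^2A_2^2 .$$

Hence, for a fixed polynomial $\Phi$,

$$\Lambda(f)=\Phi(\|\nabla f\|^2)+\tfrac1{48}(22\gamma_2^2+9\gamma_3)A_1^2A_2^2+O(\varepsilon^5). \tag{4.9}$$

We return to $f=\beta\psi$. Let $f'=f_1'+\gamma_2G(f_1'^2)$, where $f_1'$ is a multiple of $\cos x_1+\cos x_2$ or of $\cos x_1$, chosen so that $\|\nabla f'\|=\|\nabla f\|$. Put $k(s)=\Lambda(sf')$ and $r=\langle f,\omega\rangle=\sqrt{2E}\,\|\nabla f\|$.

The third moments of $f$ and $f'$ are $O(\varepsilon^4)$. So (4.5) gives $k'(s)=sr+O(\varepsilon^4)$ for bounded $s$, and $k'(s)=r$ for some $s=1+O(\varepsilon^2)$. For this $s$ we have $\langle f',\Gamma(sf')\rangle=r$, and so $H(\Gamma(sf'))\ge E$. Thus $J(\Gamma(sf'))\ge J(\omega)$, that is, $sr-k(s)\ge r-\Lambda(f)$. By convexity,

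$$\Lambda(f')\le k(s)-(s-1)k'(1)\le\Lambda(f)+(s-1)(r-k'(1))=\Lambda(f)+O(\varepsilon^6).$$

By (4.9), $(A_1^2-A_2^2)^2=O(\varepsilon^5)$ in the first case of (4.4), and $A_1^2A_2^2=O(\varepsilon^5)$ in the second. Since $S=4E+O(\varepsilon^3)$ and $\omega=f_1+O(\varepsilon^2)$, (4.4) follows. $\square$

## 5 The two theories have no common equilibrium

In the MRS theory, the vorticity is a meromorphic function of the stream function. We show in this section that the minimizers of $J$ cannot have this form.

**Theorem 5.1.** *One has $\mathcal E(E)\cap\widetilde{\mathcal E}(E)=\emptyset$ in each of the following cases:*

1. *$\nu$ is finitely supported and $0<E<E_{\max}$;*
2. *$\nu$ is uniform on an interval and $0<E<E_{\max}$;*
3. *$\nu$ is arbitrary and $E>0$ is small enough.*

Both sets are compact. So by (0.2), in these cases a neighborhood of $\widetilde{\mathcal E}(E)$ has exponentially small $P_N^E$-probability.

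*Proof.* Suppose that $\omega$ lies in both sets. By Theorem 3.1, $\partial\Lambda(f)=\{\omega\}$ for some $f=\beta\psi$, and $2E<\sigma(\psi)$. Lemma 1.1 then gives $\omega\in\partial\widetilde\Lambda(\widetilde\beta\psi)$ with $\widetilde\beta>0$. By Proposition B.1,

$$\omega=F(f),\qquad F(t)=K'(\widetilde\beta t/\beta), \tag{5.1}$$

where $e^K$ is the Laplace transform of a probability equivalent to $\nu$. The function $F$ is increasing on $\mathbb R$ and meromorphic on $\mathbb C$, with simple non-real poles. It has at least one pole. Indeed, by Hadamard's theorem an entire function of exponential type without zeros is an exponential, and $\nu$ is not a point mass.

By elliptic regularity, $f$ is real analytic. It is not constant, so its critical set is null, and by Sard's theorem so is the compact set of its critical values. The law $\rho$ of $f$ is therefore absolutely continuous. Its support is an interval, and its density is continuous near each regular value.

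**Case 1.** Let $t_1<\dots<t_N$ be the $i/N$-quantiles of $\rho$, and let $A=\operatorname{diag}(t_i)$. In (F1), choose $D'_N$ with eigenvalues in the support of $\nu$. Write $\mathbb P,\mathbb E$ for the law of $W=UD'_NU^*$ weighted by $e^{N\operatorname{tr}(AW)}$ and normalized.

Swapping the indices $i$ and $j$ preserves the unweighted law. It multiplies the weight by $e^{N(t_i-t_j)(W_{jj}-W_{ii})}$. Hence

$$\mathbb P[W_{ii}\le W_{jj}-\theta]\le e^{-N(t_i-t_j)\theta},\qquad i>j,\ \theta>0. \tag{5.2}$$

There is also an infinitesimal form of the swap. Integrate by parts along the vector field $W\mapsto[X,W]$, extended complex linearly in $X$, and take for $X$ the matrix unit at $(i,j)$. The derivative of $(W^k)_{ij}$ is $(W^k)_{jj}-(W^k)_{ii}$, and that of $\operatorname{tr}(AW)$ is $(t_i-t_j)W_{ji}$. Therefore

$$\mathbb E\big[(W^k)_{ii}-(W^k)_{jj}\big]=N(t_i-t_j)\,\mathbb E\big[(W^k)_{ij}W_{ji}\big]. \tag{5.3}$$

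Taking $k=1$, we see that the barycenter $q_i=\mathbb E\,W_{ii}$ is non-decreasing in $i$.

We first claim that

$$N^{-1}\sum_i\mathbb E\,|W_{ii}-F(t_i)|\to0. \tag{5.4}$$

Let $h$ be continuous. Since $\partial\Lambda(f)=\{\omega\}$, the function $s\mapsto\Lambda(f+sh(f))$ has derivative $\int hF\,d\rho$ at $0$. By (F1) and the exponential Chebyshev inequality, $N^{-1}\sum_jh(t_j)W_{jj}\to\int hF\,d\rho$ in probability.

Take $t$ in the interior of the support, and $h\ge0$ supported in $(t-\theta,t)$ with $\int h\,d\rho=1$. By (5.2), with probability tending to $1$, $W_{ii}\ge W_{jj}-\theta$ whenever $t_i\ge t+\theta$ and $h(t_j)>0$. Averaging over $j$ gives $W_{ii}\ge F(t-\theta)-2\theta$ for these $i$. The upper bound is symmetric. Using finitely many values of $t$ and letting $\theta\to0$ proves (5.4).

Next, define measures

$$\Gamma_k^N=N^{-1}\sum_{i\ne j}\mathbb E\big[(W^k)_{ij}W_{ji}\big]\,\delta_{(t_i,t_j)} .$$

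They have total variation at most $M^{k+1}$. Pass to a subsequence along which, for all $k$, weakly

$$\Gamma_k^N\to\Gamma_k,\qquad N^{-1}\sum_i\mathbb E[(W^k)_{ii}]\,\delta_{t_i}\to g_k\,\rho,\qquad|g_k|\le M^k .$$

We claim that $\Gamma_k$ vanishes on the diagonal. Let $\eta>0$, and let $S$ be a finite union of compact intervals of regular values with $\rho(S)\ge1-\eta$. There is $c_S>0$ such that, for small $\theta$, one has $|t_i-t_j|\ge c_S|i-j|/N$ whenever $t_i\in S$ and $|i-j|\le\theta N$. By (5.3) and the monotonicity of $q_i$,

$$\sum_{t_i\in S}\ \sum_{0<|i-j|\le\theta N}\mathbb E|W_{ij}|^2\le\frac2{c_S}\sum_{1\le l\le\theta N}\frac1l\sum_{i\le N-l}(q_{i+l}-q_i)\le\frac{4M\theta N}{c_S}.$$

The rows with $t_i\notin S$ contribute at most $M^2(\eta+o(1))N$. Also, $|i-j|>\theta N$ forces $|t_i-t_j|\ge\theta'$ for some $\theta'>0$. Thus

$$\limsup_N\Gamma_1^N(|t-t'|<\theta')\le M^2\eta+4M\theta/c_S,$$

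which can be made arbitrarily small. By Cauchy–Schwarz, $|\Gamma_k^N|(O)\le M^k\,\Gamma_1^N(O)^{1/2}$ for every set $O$. The claim follows.

By (5.3), $(t-t')\Gamma_k=(g_k(t)-g_k(t'))\,\rho\otimes\rho$, and this now determines $\Gamma_k$. We pass to the limit in

$$(W^{k+1})_{ii}=(W^k)_{ii}W_{ii}+\sum_{j\ne i}(W^k)_{ij}W_{ji},$$

using (5.4). We obtain, $\rho$-almost everywhere,

$$g_0=1,\qquad g_{k+1}(t)=F(t)g_k(t)+\int\frac{g_k(t)-g_k(t')}{t-t'}\,\rho(dt'). \tag{5.5}$$

By induction, each $g_k$ extends to a meromorphic function on $\mathbb C$ whose poles are those of $F$. The integral term does not raise the order of a pole. So at a pole of $F$, the function $g_k$ has a pole of order exactly $k$.

On the other hand, let $\sum_kp_ks^k$ be a non-zero polynomial that vanishes on the support of $\nu$. Then $\sum_kp_kW^k=0$. Hence $\sum_kp_kg_k=0$ on the support of $\rho$, and so everywhere. This is impossible, since the poles have distinct orders.

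**Case 2.** Here $\nu$ is uniform on $[-a,a]$ with $a=\sqrt3$. Take $D'_N$ with eigenvalues $a(2j-N-1)/N$. The determinant in the Harish-Chandra–Itzykson–Zuber formula is then a Vandermonde determinant. For a matrix $A_N$ with eigenvalues $t_i$, the integral in (1.7) equals

$$\prod_{i<j}\frac{\sinh a(t_i-t_j)}{a(t_i-t_j)}.$$

With $\ell(z)=\log(\sinh z/z)$, it follows that

$$\Lambda(f)=\tfrac12\iint\ell\big(a(f(x)-f(y))\big)\,dx\,dy .$$

Differentiating and comparing with (5.1), we get

$$F(t)=a\int\ell'(a(t-t'))\,\rho(dt') \tag{5.6}$$

on the support of $\rho$. By analytic continuation, (5.6) holds off the segments $\operatorname{supp}\rho+i\pi n/a$, $n\ne0$. Near the segment with $n=1$, the right side is a holomorphic function plus a translate of the Cauchy transform of $\rho$. So the Cauchy transform of $\rho$ extends meromorphically across its support. By the Stieltjes inversion formula, $\rho$ is then purely atomic, a contradiction.

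**Case 3.** Suppose that common equilibria exist for a sequence $E\to0$. By (4.7) and Proposition B.1,

$$\omega=\sum_n\gamma_n(\beta\psi)\,\beta^n\psi^n=\sum_n\widetilde\gamma_n(\widetilde\beta\psi)\,\widetilde\beta^n\psi^n,$$

where now $\beta,\widetilde\beta\to1$ are the multipliers of (4.7). The range of $\psi$ is a non-trivial interval, so the two power series have the same coefficients. Letting $E\to0$, we find

$$\kappa_{n+1}=\widetilde\kappa_{n+1}/n!,\qquad n\ge1, \tag{5.7}$$

where $\kappa_n$ and $\widetilde\kappa_n$ are the free and the classical cumulants of $\nu$.

Each of these cumulants equals $m_n$ plus a polynomial in lower moments. Since $m_1=0$ and $m_2=1$, (5.7) determines all the moments. The uniform law on $[-a,a]$ solves (5.7): its $R$-transform and the derivative of its cumulant generating function both equal $a\coth(az)-1/z$. So $\nu$ is uniform, and Case 2 applies. $\square$

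## A Appendix: Large arguments

We show here that $J$ is infinite on the supporting hyperplanes of $R_\nu$.

**Proposition A.1.** *If $f$ is bounded and not constant, and $J(\omega)<\infty$, then $\langle f,\omega\rangle<\sigma(f)$.*

*Proof.* It suffices to show that $\Lambda(\beta f)-\beta\sigma(f)\to-\infty$ as $\beta\to\infty$. Constants in this proof may depend on $f$.

Take uniformly bounded diagonal matrices $A_N$ whose spectral distributions tend to the law of $f$. Order the entries of $A_N$ and $D_N$ decreasingly. Then $\sigma_N=\tau(A_ND_N)\to\sigma(f)$. With the spectral projections $P_s=1\{A_N>s\}$ and $P'_t=1\{W>t\}$,

$$\sigma_N-\tau(A_NW)=\iint\min\big\{\tau(P_s(1-P'_t)),\ \tau((1-P_s)P'_t)\big\}\,ds\,dt. \tag{A.1}$$

Neither law is a point mass. So there are $\alpha>0$ and a fixed rectangle of values $(s,t)$ on which $\tau(P_s)$ and $\tau(P'_t)$ lie in $[\alpha,1-\alpha]$ for large $N$. Let $n=\lfloor\alpha N\rfloor$, and let $U_1,U_2$ be the upper right and lower left $n\times n$ corners of $U$. By (A.1),

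$$\sigma_N-\tau(A_NW)\ge cN^{-1}\min_i\|U_i\|_{HS}^2 .$$

Any $n$ columns of $U$ have the law of $Z(Z^*Z)^{-1/2}$, where $Z$ is an $N\times n$ standard complex Gaussian matrix, and this factor is independent of $Z^*Z$. For large $N$, $\|Z\|\le3\sqrt N$ with probability at least $1/2$. Let $Z_1$ be an $n\times n$ block of $Z$. For small $\eta$,

$$\mathbb P\big[\|U_i\|_{HS}^2\le\eta N\big]\le2\,\mathbb P\big[\|Z_1\|_{HS}^2\le9\eta N^2\big]\le2\,\frac{(9\eta N^2)^{n^2}}{(n^2)!}\le2\,(C\eta)^{n^2}.$$

Splitting the integral in (1.7) according to whether $\min_i\|U_i\|^2_{HS}\le\eta N$, we obtain

$$\Lambda(\beta f)-\beta\sigma(f)\le\max\{-c\beta\eta,\ \alpha^2\log(C\eta)\}.$$

Let $\beta\to\infty$, and then $\eta\to0$. $\square$

## B Appendix: Small arguments

This appendix derives the expansions used in Sections 4 and 5. As above, $\kappa_n$ and $\widetilde\kappa_n$ are the free and the classical cumulants of $\nu$. Thus $\kappa_3=\widetilde\kappa_3=m_3$, $\kappa_4=m_4-2$ and $\widetilde\kappa_4=m_4-3$.

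**Proposition B.1.** *For every bounded $f\in L^2_0$, one has $\partial\widetilde\Lambda(f)=\{K_f'(f)\}$, where $e^{K_f}$ is the Laplace transform of a probability equivalent to $\nu$.*

*Moreover, in both theories, if $\|f\|_\infty$ is small, then the subdifferential at $f$ consists of the single function $\sum_{n\ge0}\gamma_n(f)f^n$. For $n\ge1$,*

$$|\gamma_n(f)|\le C^n,\qquad\gamma_n(f)=\gamma_n+O_n(\|f\|_\infty^2), \tag{B.1}$$

*where $\gamma_n=\kappa_{n+1}$ for $\Lambda$ and $\gamma_n=\widetilde\kappa_{n+1}/n!$ for $\widetilde\Lambda$. The expansions (4.5) and (4.6) hold.*

*Proof.* For $\Lambda$ we quote the known expansion of the spherical integral. By [CGM09], when $\|f\|_\infty$ is below a threshold depending only on $M$, the limit in (1.7) is the sum of the limits of the Taylor terms of the left side. By [GGN14], these limits are polynomials in the moments, whose coefficients are given by monotone Hurwitz numbers and grow at most exponentially. For $f$ of mean zero, this reads

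$$\Lambda(f)=\sum_{d\ge2}\ \sum_{\pi\vdash d}C_\pi\prod_i\mu_{\pi_i}(f),\qquad\sum_{\pi\vdash d}|C_\pi|\le C^d, \tag{B.2}$$

where the partitions $\pi$ have no part equal to $1$ and the $C_\pi$ depend only on $\nu$. The coefficient of the partition with one part is $C_{(d)}=\kappa_d/d$, see [Col03], [ZZ03].

The terms with $d\le4$ give (4.6). We can differentiate (B.2) term by term in bounded directions of mean zero. This identifies the subgradient, with $\gamma_n(f)=(n+1)\,\partial\Lambda/\partial\mu_{n+1}$ for $n\ge1$, and gives (B.1).

For $\widetilde\Lambda$, the maximizer in (1.10) is unique by strict convexity, and the only subgradient is its conditional mean. Since $f(x)s$ is bounded, its density is $e^{f(x)s}$ times a positive function of $x$ times a positive function of $s$, see [RT93]. So the maximizer can be written as

$$e^{f(x)s-K_f(f(x))}\,dx\,\nu_f(ds),$$

where $\nu_f$ is a probability equivalent to $\nu$ with Laplace transform $e^{K_f}$. The conditional mean is $K_f'(f)$. This proves the first assertion.

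Let $\varepsilon=\|f\|_\infty$ be small, and let $u$ and $v$ be the mean and variance of $\nu_f$. Since $\int f\,dx=0$, the constraint on the second marginal gives

$$\frac{d\nu}{d\nu_f}(s)=\int e^{fs-K_f(f)}\,dx=1+\tfrac12\mu_2\big((s-u)^2-v\big)+O(\varepsilon^3).$$

Hence $d\nu_f/d\nu=1+O(\varepsilon^2)$. This gives (B.1), because $K_f'$ is holomorphic and bounded in a fixed disc. It also shows that $u$ and $v-1$ are $O(\varepsilon^2)$. Inserting these estimates in the last display, we get

$$\gamma_1(f)=v=1-\tfrac12(m_4-1)\mu_2+O(\varepsilon^3).$$

Now (4.6) follows from $\widetilde\Lambda(f)=\int_0^1\langle f,K'_{tf}(tf)\rangle\,dt$.

In both theories, (4.5) follows from (B.1) and the fact that the subgradient has mean zero. $\square$
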